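\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Cq}{\widetilde{C}_q}
\newcommand{\Vq}{\widetilde{V}_q}

\title{A Short Solution of the Dual Minkowski Problem\\ for Negative Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao proved that, for $q<0$, a finite Borel measure on the sphere is the $q$-th dual curvature measure of a convex body precisely when every open hemisphere has positive measure, and that the body is then unique. We give a short, self-contained proof of the full result. The variational formula of Huang, Lutwak, Yang \& Zhang is neither used nor reproved. Existence is obtained by truncating a minimizer, and uniqueness from the inequality $\log t\le t-1$.
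\end{abstract}

\section{Introduction}

The dual Brunn-Minkowski theory measures a convex body through its radial function. Let $\Ko$ be the class of compact convex sets in $\mathbb{R}^n$ having the origin as an interior point. For $K\in\Ko$ with radial function $\rho_K$, the basic invariants of the theory are the dual quermassintegrals, or dual volumes,
\[
\Vq(K)=\frac1n\int_{\Sn}\rho_K^q(u)\,du,\qquad q\in\mathbb{R}.
\]
Sorting the directions $u$ by the outer normal of $K$ at $\rho_K(u)u$ turns this number into a measure on the sphere, the dual curvature measure $\Cq(K,\cdot)$. Huang, Lutwak, Yang \& Zhang \cite{HLYZ} introduced these measures and asked for their characterization.

\medskip\noindent
\textbf{The dual Minkowski problem} \cite{HLYZ}: \textit{For a fixed $q$, which finite Borel measures on $\Sn$ have the form $\Cq(K,\cdot)$ with $K\in\Ko$?}
\medskip

The indices $q=0$ and $q=n$ give the Aleksandrov problem and the logarithmic Minkowski problem. For negative indices Zhao \cite{Zhao} found the complete answer, which is the result proved here.

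\begin{mainthm}[Existence]
Let $q<0$. A non-zero finite Borel measure on $\Sn$ equals $\Cq(K,\cdot)$ for some $K\in\Ko$ if and only if it is not concentrated in a closed hemisphere.
\end{mainthm}

\begin{mainthm}[Uniqueness]
Let $q<0$. A body $K\in\Ko$ is determined by $\Cq(K,\cdot)$.
\end{mainthm}

Zhao's existence proof solves a constrained optimization problem by passing to polar bodies and excluding degenerate limits. The optimizer is then identified as a solution by the variational formula \cite[Theorem 4.5]{HLYZ}
\begin{equation}\label{variational}
\frac{d}{dt}\Big|_{t=0}\Vq\big([h_Ke^{tg}]\big)=q\int_{\Sn}g\,d\Cq(K,\cdot),
\end{equation}
where $h_K$ is the support function, $g$ is continuous, and $[\,\cdot\,]$ denotes the Wulff shape. The Orlicz extensions by Zhu, Xing \& Ye \cite{ZXY} and Gardner, Hug, Weil, Xing \& Ye \cite{GHWXY} rest on formulas of the same kind, as does Schneider's recent analogue for pseudo-cones \cite{Sch26}. Even the direct derivation in \cite{Sch26} needs convergence of the Wulff shapes, convergence of their normals, the almost everywhere derivative of their radial functions, and a bound that permits differentiation under the integral. For smooth positive data, Li, Sheng \& Wang \cite{LSW} gave another proof by a Gauss curvature flow.

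For uniqueness, Zhao dilates one of two solutions until their boundaries cross and compares reverse radial Gauss images. Wang \& Zhou \cite{WZ} instead use a log-Minkowski type inequality, which they obtain by differentiating a log-Brunn-Minkowski type inequality with the help of \eqref{variational}.

The present proof consists of three short lemmas about one functional on $\Ko$: a minimizer is a solution (Section 3), a minimizer exists (Section 4), and a solution is the only minimizer (Section 5). The main simplification is in the first. We push inward those supporting hyperplanes of a minimizer $K$ whose normals lie in a closed set $\eta$. The truncated body lies between $\lambda K$ and $K$, with $\lambda$ close to $1$, and this crude information suffices to show that the given measure $\mu$ satisfies $\mu(\eta)\le\Cq(K,\eta)$. As the total masses agree, so do the measures. This removes \eqref{variational} and everything needed for its proof. The other two lemmas are one estimate each, and no constraint, polar body, or degenerate limit occurs.

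Several ingredients are borrowed. The functional is the unnormalized form, used in \cite{LSW}, of the one in \cite{HLYZ}; for $q=0$ it goes back to Oliker \cite{Oliker}. Estimate \eqref{inner} is the one behind \cite[Lemma 4.1]{Zhao}. Lemma \ref{strict} is a form of the inequality of Wang \& Zhou, and its proof here is the usual weak duality argument of optimal transport; compare \cite{Oliker} and Bertrand \cite{Bertrand}. The truncation resembles the partial rescaling of polytopes in Semenov \cite{Semenov}, where it serves to produce an optimizer rather than to identify its measure. Finally, the preprint \cite{Parallel} recovers Minkowski's classical existence theorem without Aleksandrov's variational lemma, by a parallel body criterion, and suggests that other Minkowski problems should allow a similar saving.

\section{Preliminaries}

\subsection{Convex bodies}

The facts about convex bodies used below are in \cite{Sch14}. Write $B_n$ for the unit ball, $du$ for spherical Lebesgue measure, $|\mu|$ for the total mass of a measure $\mu$, and $s_+=\max\{s,0\}$.

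The support function and the radial function of $K\in\Ko$,
\[
h_K(v)=\max_{x\in K}x\cdot v,\qquad \rho_K(u)=\max\{\lambda>0:\lambda u\in K\},
\]
are positive and continuous on $\Sn$, and each determines $K$. Since $\rho_K(u)u\in K$,
\begin{equation}\label{basic}
\rho_K(u)\,(u\cdot v)_+\le h_K(v)\qquad\text{for all }u,v\in\Sn.
\end{equation}
Equality means that $v$ is an outer unit normal of $K$ at $\rho_K(u)u$. Every $u$ has at least one such $v$.

In $\Ko$, convergence $K_i\to K$ means that $h_{K_i}\to h_K$ uniformly. For each $\varepsilon\in(0,1)$ we then have $(1-\varepsilon)K\subset K_i\subset(1+\varepsilon)K$ for large $i$, so $\rho_{K_i}\to\rho_K$ uniformly too. By Blaschke's selection theorem, a sequence of convex bodies lying between two fixed balls of positive radius about the origin has a subsequence converging in $\Ko$.

\subsection{Dual curvature measures}

For $\eta\subset\Sn$, the reverse radial Gauss image $\alpha_K^*(\eta)$ consists of those $u$ for which equality holds in \eqref{basic} with some $v\in\eta$. The $q$-th dual curvature measure is defined on Borel sets by
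\begin{equation}\label{definition}
\Cq(K,\eta)=\frac1n\int_{\alpha_K^*(\eta)}\rho_K^q(u)\,du .
\end{equation}
We recall why this is a measure. The gauge $\gamma(x)=\max_{v\in\Sn}x\cdot v/h_K(v)$ is convex and homogeneous, hence differentiable at almost every $u\in\Sn$. At such $u$, a normal $v$ at $\rho_K(u)u$ attains the maximum, so $v/h_K(v)=\nabla\gamma(u)$. The only normal is therefore $\alpha_K(u)=\nabla\gamma(u)/|\nabla\gamma(u)|$. Thus $\Cq(K,\cdot)$ is the image of $\frac1n\rho_K^q\,du$ under the measurable map $\alpha_K$. Its total mass is $\Vq(K)$, and for continuous $g$,
\begin{equation}\label{image}
\int_{\Sn}g\,d\Cq(K,\cdot)=\frac1n\int_{\Sn}g(\alpha_K(u))\,\rho_K^q(u)\,du .
\end{equation}

\section{The Optimization Problem}

From now on $q<0$, and $\mu$ is a non-zero finite Borel measure on $\Sn$.

\medskip\noindent
\textbf{The optimization problem:} \textit{Minimize, over all $K\in\Ko$, the continuous functional}
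\[
\Psi_\mu(K)=\Vq(K)+|q|\int_{\Sn}\log h_K\,d\mu .
\]

\begin{lem}\label{truncation}
If $K$ minimizes $\Psi_\mu$, then $\mu=\Cq(K,\cdot)$.
\end{lem}

\begin{proof}
As a function of $\lambda>0$,
\[
\Psi_\mu(\lambda K)-\Psi_\mu(K)=(\lambda^q-1)\Vq(K)-|\mu|\log\lambda^q
\]
is smallest at $\lambda=1$. Hence $\Vq(K)=|\mu|$, so the two measures have the same total mass.

Let $\eta\subset\Sn$ be closed and non-empty. For $0<\lambda<1$ put
\begin{align*}
K_\lambda&=\{x\in K: x\cdot v\le\lambda h_K(v)\text{ for all }v\in\eta\},\\
\omega_\lambda&=\{u\in\Sn:\rho_K(u)u\notin K_\lambda\}
=\Big\{u\in\Sn:\max_{v\in\eta}\frac{\rho_K(u)\,u\cdot v}{h_K(v)}>\lambda\Big\}.
\end{align*}
The maximum is attained and is at most $1$, so the open sets $\omega_\lambda$ decrease to $\alpha_K^*(\eta)$ as $\lambda\uparrow1$. Since $\lambda K\subset K_\lambda\subset K$, we have $K_\lambda\in\Ko$ and
\begin{align*}
\rho_{K_\lambda}&\ge\lambda\rho_K\ \text{ on }\omega_\lambda, &
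\rho_{K_\lambda}&=\rho_K\ \text{ off }\omega_\lambda,\\
h_{K_\lambda}&\le\lambda h_K\ \text{ on }\eta, &
h_{K_\lambda}&\le h_K\ \text{ off }\eta.
\end{align*}
Because $q<0$, these give
\[
0\le\Psi_\mu(K_\lambda)-\Psi_\mu(K)
\le(\lambda^q-1)\,\frac1n\int_{\omega_\lambda}\rho_K^q(u)\,du-\mu(\eta)\log\lambda^q .
\]
Divide by $\lambda^q-1>0$ and let $\lambda\uparrow1$. By \eqref{definition},
\[
\mu(\eta)\le\Cq(K,\eta).
\]
The $\mu$-measure of a Borel set is the supremum of the measures of its closed subsets, so this inequality holds for all Borel sets. Thus $\Cq(K,\cdot)-\mu$ is a non-negative measure of total mass zero.
\end{proof}

\section{Solving the Optimization Problem}

A single lower bound for $\Psi_\mu(K)$ controls both the inner and the outer radius of $K$.

\begin{lem}\label{minimizer}
If $\mu$ is not concentrated in a closed hemisphere, then $\Psi_\mu$ has a minimizer.
\end{lem}

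\begin{proof}
The constants
\[
a=\min_{v\in\Sn}\frac1n\int_{\Sn}(u\cdot v)_+^{|q|}\,du,\qquad
b=\min_{u\in\Sn}\int_{\Sn}(u\cdot v)_+\,d\mu(v)
\]
are minima of positive continuous functions, the second by hypothesis. So $a,b>0$.

Given $K\in\Ko$, let $r=\min h_K=h_K(v_0)$ and $R=\max\rho_K=\rho_K(u_0)$, so that $rB_n\subset K\subset RB_n$. By \eqref{basic},
\begin{equation}\label{inner}
\rho_K^q(u)\ge r^q\,(u\cdot v_0)_+^{|q|}.
\end{equation}
For $v\in\Sn$ and $s=(u_0\cdot v)_+\in[0,1]$ we have $h_K(v)\ge r$ and, again by \eqref{basic}, $h_K(v)\ge sR$. The arithmetic-geometric mean inequality yields
\begin{equation}\label{outer}
2h_K(v)\ge(1-s)r+sR\ge r\,(R/r)^s.
\end{equation}
Integrating \eqref{inner} and the logarithm of \eqref{outer}, we get
\[
\Psi_\mu(K)\ge\Big(a\,r^q+|q|\,|\mu|\log\frac r2\Big)+|q|\,b\log\frac Rr .
\]
The last term is non-negative. The bracket tends to $+\infty$ both as $r\to0$ and as $r\to\infty$, and in particular is bounded below. Along a minimizing sequence, therefore, $r$ stays in a compact subinterval of $(0,\infty)$ and $R/r$ stays bounded. By Blaschke's theorem a subsequence converges in $\Ko$, and by continuity its limit is a minimizer.
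\end{proof}

\section{Uniqueness}

The following converse of Lemma \ref{truncation} gives uniqueness, and also the necessity of the hemisphere condition.

\begin{lem}\label{strict}
If $\mu=\Cq(K,\cdot)$ with $K\in\Ko$, then $\Psi_\mu(L)>\Psi_\mu(K)$ for every other $L\in\Ko$.
\end{lem}

\begin{proof}
For $v=\alpha_K(u)$, inequality \eqref{basic} holds for $L$ and is an equality for $K$. Hence
\[
\frac{h_L(\alpha_K(u))}{h_K(\alpha_K(u))}\ge\frac{\rho_L(u)}{\rho_K(u)}
\]
for almost every $u$. Put $t=(\rho_L/\rho_K)^q$. By \eqref{image} with $g=\log(h_L/h_K)$,
\[
\Psi_\mu(L)-\Psi_\mu(K)\ge\frac1n\int_{\Sn}(t-1-\log t)\,\rho_K^q\,du .
\]
The integrand is continuous and non-negative, and it vanishes only where $\rho_L=\rho_K$. The integral is therefore positive when $L\ne K$.
\end{proof}

Both theorems of the introduction now follow.

\begin{thm}
Let $q<0$ and let $\mu$ be a non-zero finite Borel measure on $\Sn$. If $\mu$ is not concentrated in a closed hemisphere, then exactly one $K\in\Ko$ satisfies $\Cq(K,\cdot)=\mu$. Otherwise none does.
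\end{thm}

\begin{proof}
In the first case, Lemmas \ref{minimizer} and \ref{truncation} provide a solution. By Lemma \ref{strict}, any solution is the only minimizer of $\Psi_\mu$, so there is just one.

Now let $\mu$ be concentrated in $\{v:e\cdot v\le0\}$, where $e\in\Sn$. For any $K\in\Ko$, the body $L=K+\{se:0\le s\le1\}$ has support function $h_L(v)=h_K(v)+(e\cdot v)_+$. Thus $L\neq K$, while $h_L=h_K$ holds $\mu$-almost everywhere and $\rho_L^q\le\rho_K^q$. So $\Psi_\mu(L)\le\Psi_\mu(K)$, and by Lemma \ref{strict} the body $K$ is not a solution.
\end{proof}

\end{document}
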